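\documentclass[a4paper,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks[4]
\begin{document}

\title{Second law of horizon thermodynamics for an arbitrary horizon entropy:\\ exact constraints and a quantum derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the entropy of the cosmological apparent horizon, added to that of the enclosed matter, grows with time. The horizon entropy is an arbitrary increasing function of the area. For the open-system description of matter used by Odintsov, Paul and SenGupta, we find a single necessary and sufficient condition that covers every era from inflation to dark energy. It gives the exact parameter ranges of the Tsallis, R\'enyi, Kaniadakis and 4-parameter entropies. The earlier lower bounds on the R\'enyi and 4-parameter couplings turn out to be unnecessary, while the Kaniadakis bound tightens by more than a hundred orders of magnitude. We then discard the prescription for the matter temperature and use the vacuum-subtracted von Neumann entropy of radiation. For conformal fields with non-negative entropy, in or out of equilibrium, the second law follows from the quantum null energy condition for every horizon entropy and every effective equation of state between $-1$ and $1.29$. For a photon gas of any temperature it holds with neither the positivity assumption nor the upper limit. This includes the de Sitter future, where the fluid entropy of radiation violates the law.
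\end{abstract}

\maketitle

\section{Introduction}

The entropy of a black hole is set by the area of its horizon \cite{BH}, and many deformations of this area law have been proposed. The Tsallis, R\'enyi, Barrow and Kaniadakis entropies \cite{entropies} are all increasing functions of the Bekenstein-Hawking entropy, and all are limits of one 4-parameter family \cite{NOP}. In cosmology, the first law applied to the apparent horizon yields the Friedmann equations \cite{Cai}. Each entropy function therefore defines a cosmology, and one would like to know which of these obey the second law.

Odintsov, Paul and SenGupta \cite{OPS} studied this question by treating the enclosed matter as an open system. They took its chemical potential to be the energy per particle and, outside the radiation era, its temperature to be that of the horizon. They obtained parameter ranges for four entropies from inflation to radiation domination, and left the dark energy era open. The method has since been reviewed and applied to other entropies \cite{applications}. For Einstein gravity with a constant equation of state, the same authors later argued that matter is at least as hot as the horizon \cite{OPS2}. Recently Cruz et al.\ \cite{Cruz} dropped thermal equilibrium and derived asymptotic bounds on power-law entropies for a barotropic fluid. In these works the matter entropy comes from a Gibbs relation with an assigned temperature.

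Quantum field theory offers another route. Wall proved the generalized second law for causal horizons from the monotonicity of relative entropy \cite{Wall}, and showed that it can fail on apparent horizons \cite{Wall2}. The quantum null energy condition (QNEC) \cite{QFC} gives a second law for the apparent horizon of a perturbed black hole \cite{HWZ}. In cosmology, Bousso and Engelhardt obtained a second law on quantum-corrected screens, conditional on the quantum focusing conjecture \cite{BE}. Gong et al.\ \cite{Gong} computed the entropy balance of the conformal vacuum inside the apparent horizon, but left the second law open.

The present paper has two results. The first is the complete solution of the problem posed in \cite{OPS}. For any horizon entropy, the second law holds for all equations of state if and only if an effective density parameter does not exceed $4/3$. The second is a derivation of the second law on the cosmological apparent horizon for quantum radiation in excited states, with no assumption about its temperature and for any increasing horizon entropy. To our knowledge this is new even for Einstein gravity.

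Section~\ref{sec:horizon} gives the field equations, and Sec.~\ref{sec:matter} treats the entropy of matter. The two results are derived in Secs.~\ref{sec:open} and \ref{sec:quantum}, and Sec.~\ref{sec:conclusion} concludes.

\section{Horizon thermodynamics and the cosmological field equations}\label{sec:horizon}

Consider an expanding, spatially flat FLRW universe with scale factor $a$ and Hubble rate $H>0$. Its apparent horizon has radius $1/H$, volume $V=4\pi/(3H^3)$ and Bekenstein-Hawking entropy $S=\pi/(GH^2)$. We write
\begin{equation}
\epsilon=-\frac{\dot H}{H^2}=\frac32(1+\omega_0),\qquad \kappa=-H\left(1-\frac\epsilon2\right),\qquad T_{\rm h}=\frac{|\kappa|}{2\pi},
\end{equation}
where $\omega_0$ is the effective equation of state and $\kappa$ is the surface gravity. The horizon entropy $S_{\rm h}(S)$ is any twice differentiable function with
\begin{equation}
f(S)\equiv \frac{dS_{\rm h}}{dS}>0 .
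\end{equation}

The first law reads $-(\kappa/2\pi)\,dS_{\rm h}=-d(\rho V)+\frac12(\rho-p)\,dV$ \cite{Cai}. Using $\dot\rho=-3H(\rho+p)$ and $\dot V=3HV\epsilon$, its right side equals $3HV(\rho+p)(1-\epsilon/2)\,dt$. Cancelling the common factor, by continuity at $\epsilon=2$, gives
\begin{equation}
\dot S_{\rm h}=\frac{8\pi^2}{H^3}(\rho+p),\qquad\text{that is,}\qquad \epsilon H^2f=4\pi G(\rho+p).
\label{Sh}
\end{equation}
Thus the null energy condition is equivalent to $\epsilon\ge0$, which we assume throughout. Integration gives the first Friedmann equation,
\begin{equation}
\rho=\frac{3}{8G^2}\int_S^{S_\Lambda}\frac{f(y)}{y^2}\,dy,\qquad S_\Lambda=\frac{\pi}{GH_\Lambda^2}.
\label{rho}
\end{equation}
The integration constant is expressed through the expansion rate $H_\Lambda\ge0$ of the empty universe. The value $H_\Lambda=0$ is allowed when the integral converges, and $H_\Lambda>0$ gives a late dark energy era.

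It is useful to introduce the density parameter built with the effective Newton constant $G/f$,
\begin{equation}
\Omega\equiv\frac{8\pi G\rho}{3H^2f}=\int_1^{H^2/H_\Lambda^2}\frac{f(yS)}{f(S)}\,\frac{dy}{y^2}.
\label{Omega}
\end{equation}
Equations (\ref{Sh}) and (\ref{Omega}) then give
\begin{equation}
\dot S_{\rm h}=\frac{2\pi f\epsilon}{GH},\qquad p=\frac{H^2f}{8\pi G}\,(2\epsilon-3\Omega).
\label{p}
\end{equation}

\section{Entropy of the matter fields within the horizon}\label{sec:matter}

\subsection*{\underline{Open-system prescription}}

Particles of number density $n$ cross the horizon at the rate $\dot N=3HVn(\epsilon-1)$. The prescription of \cite{OPS} is $T_{\rm m}dS_{\rm m}=d(\rho V)+p\,dV-\mu\,dN$ with $\mu n=\rho$. It gives
\begin{equation}
T_{\rm m}\dot S_{\rm m}=3HV(\epsilon-1)(\rho+p-\mu n)=\frac{4\pi}{H^2}(\epsilon-1)\,p .
\label{open}
\end{equation}

\subsection*{\underline{Fluids with their own entropy density}}

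Alternatively, let a collection of fluids and classical fields have total entropy density $s\ge0$. They may exchange energy among themselves, subject to the local second law $\dot s+3Hs\ge0$. Their entropy $S_{\rm f}=sV$ then obeys
\begin{equation}
\dot S_{\rm f}\ge\frac{4\pi}{H^2}(\epsilon-1)\,s .
\label{fluid}
\end{equation}
For radiation this description makes sense only while the typical wavelength is much smaller than the horizon. To go beyond that regime we need the quantum entropy.

\subsection*{\underline{Conformal quantum fields}}

Take a conformal field theory, free or interacting, that couples to the other components only through gravity. A Weyl transformation maps it to Minkowski space with conformal time $\eta$, and maps the horizon to a sphere of radius $r=1/(aH)$. We consider a homogeneous and isotropic state $\varphi$, which need not be thermal or stationary. Its Minkowski energy density $\rho_0>0$ is constant, so $\rho_{\rm q}=3p_{\rm q}=\rho_0/a^4$.

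Energy and entropy are measured relative to the conformal vacuum $\varphi_0$. The vacuum contribution is counted in $S_{\rm h}$, where a logarithmic term reproduces the $H^4$ energy density of the conformal anomaly \cite{CCH}.

The vacuum modular Hamiltonian of a ball is local \cite{modular}. Its expectation value in $\varphi$ is
\begin{equation}
B(r)=2\pi\int_{|\mathbf x|<r}\frac{r^2-|\mathbf x|^2}{2r}\,\rho_0\,d^3x=\frac{8\pi^2}{15}\rho_0r^4 .
\label{B}
\end{equation}
Let $\Sigma(\eta,r)$ be the relative entropy $\Sigma(\varphi\|\varphi_0)$ on the causal diamond of the ball. The vacuum-subtracted von Neumann entropy is \cite{Casini}
\begin{equation}
S_{\rm q}(\eta,r)=B(r)-\Sigma(\eta,r).
\label{Sq}
\end{equation}
It needs no ultraviolet cutoff. We use two known facts about $\Sigma$.
\begin{itemize}
\item[(A)] Relative entropy is non-negative, and it does not decrease when the region is enlarged \cite{OP}.
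\item[(B)] Let $\mathcal M_\lambda$ be the algebras of a half-sided modular inclusion, shifted in $\lambda$ by a generator $P\ge0$. Suppose a vector state has finite $\langle P\rangle$, and finite relative entropy on one $\mathcal M_\lambda$ and on its commutant. Then its relative entropy on $\mathcal M_\lambda$ is convex in $\lambda$. This is the QNEC as proved by Ceyhan and Faulkner \cite{CF}; see also \cite{HL}.
\end{itemize}

Label a diamond by the times $u=\eta-r$ and $v=\eta+r$ of its past and future tips. Fix one tip and place it at the origin. The conformal map $(\eta,\mathbf x)\to(-\eta,\mathbf x)/(\eta^2-|\mathbf x|^2)$ sends the diamond of radius $r$ to the interior of a light cone with apex at time $\pm1/(2r)$. These cones are time translates of one another, and their modular flows are dilations \cite{modular}. They therefore form a half-sided modular inclusion with $\lambda=1/(2r)$, as in \cite{CTT}. By (A) and (B), at fixed $u$ and also at fixed $v$, the function $\Sigma$ is non-decreasing in $r$ and convex in $1/r$.

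We call $\varphi$ \emph{admissible} if it has two properties. First, on each bounded diamond it is represented by a vector that meets the finiteness conditions in (B). Second, $S_{\rm q}\ge0$ for all balls. For such a state,
\begin{equation}
\theta\equiv S_{\rm q}/B\in[0,1].
\end{equation}

The key point is that convexity turns the positivity of $S_{\rm q}$ on a larger ball into a limit on how fast $S_{\rm q}$ can fall. Let a prime denote $d/dr$ with one tip fixed, taken from either side. For any $y>1$, convexity in $1/r$ gives
\begin{equation}
r^2\,\Sigma'(r)\le\frac{\Sigma(yr)-\Sigma(r)}{1/r-1/(yr)} .
\end{equation}
Now $\Sigma(yr)\le B(yr)=y^4B(r)$, $\Sigma(r)=(1-\theta)B(r)$ and $B'=4B/r$. Hence
\begin{equation}
\frac{\Sigma'}{B'}\le\frac{y\,(y^4-1+\theta)}{4(y-1)} .
\end{equation}
Choose $y=1+x$ with $x=\sqrt\theta/4\le1/4$, or let $y\to1$ if $\theta=0$. The right side becomes
\begin{equation}
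1+\frac{\sqrt\theta}{16}\left(26+26x+5x^2+x^3\right)\le1+b\sqrt\theta,\qquad b=\left(\frac54\right)^5-1=\frac{2101}{1024}.
\end{equation}
Combining this with $\Sigma'\ge0$, we obtain along both families of diamonds
\begin{equation}
-b\sqrt\theta\,B'\le S_{\rm q}'\le B' .
\label{twosided}
\end{equation}
The upper bound is the familiar consequence of monotonicity \cite{BCHM}. The lower bound is needed because the apparent horizon is not a null surface.

\subsection*{\underline{Photons}}

For photons, admissibility need not be assumed. A photon gas with a Planck spectrum, or any Gaussian state specified by occupation numbers of finite energy density, is a mixture
\begin{equation}
\varphi=\int d\nu(A)\,\varphi_A
\end{equation}
of coherent states. Here $\nu$ is the Gaussian probability measure on classical fields $A$ whose mode variances are the occupation numbers. The following argument applies to any homogeneous and isotropic mixture of coherent states.

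A coherent state has the same entanglement entropy as the vacuum, because its displacement operator factorizes between a region and its complement \cite{coherent}. So $\Sigma(\varphi_A\|\varphi_0)$ equals the modular energy of $A$, whose average over $\nu$ is $B$. Donald's identity \cite{OP} states that
\begin{equation}
\int d\nu\,\Sigma(\varphi_A\|\varphi_0)=\Sigma(\varphi\|\varphi_0)+\int d\nu\,\Sigma(\varphi_A\|\varphi).
\end{equation}
Comparison with Eq.~(\ref{Sq}) gives $S_{\rm q}=\int d\nu\,\Sigma(\varphi_A\|\varphi)$. This is the Holevo information of the ensemble, a quantity used for black hole microstates in \cite{BO}. By (A) it is non-negative and does not decrease when the diamond is enlarged. Therefore
\begin{equation}
0\le S_{\rm q}'\le B'\qquad\text{(photons)},
\label{photon}
\end{equation}
which is Eq.~(\ref{twosided}) with $b=0$. Fact (B) was not used.

\section{Change of total entropy in the open-system prescription}\label{sec:open}

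Let $S_{\rm tot}=S_{\rm h}+S_{\rm m}$, with $\rho>0$ and $T_{\rm m}>0$. Equations (\ref{p}) and (\ref{open}) give
\begin{equation}
T_{\rm m}\dot S_{\rm tot}=(T_{\rm m}-T_{\rm h})\,\dot S_{\rm h}+\frac{f}{2G}\,Q,\qquad Q=\epsilon\,|2-\epsilon|+(\epsilon-1)(2\epsilon-3\Omega).
\label{master}
\end{equation}
The first term is non-negative for $T_{\rm m}\ge T_{\rm h}$. We examine $Q$ era by era, keeping the absolute value in $T_{\rm h}$.
\begin{enumerate}
\item \underline{Inflation and dark energy} ($0\le\epsilon\le1$): here $Q=\epsilon^2+3\Omega(1-\epsilon)>0$, so there is no constraint.
\item \underline{Deceleration up to radiation-like expansion} ($1<\epsilon\le2$): here
\begin{equation}
Q=(\epsilon-2)^2+(4-3\Omega)(\epsilon-1).
\end{equation}
\item \underline{Stiffer eras} ($\epsilon\ge2$): here
\begin{equation}
Q=(\epsilon-2)(3\epsilon-2)+(4-3\Omega)(\epsilon-1).
\end{equation}
\end{enumerate}
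If $\Omega\le4/3$, then $Q>0$ except at $\epsilon=2$, $\Omega=4/3$. At that point $T_{\rm h}=0$, so the first term of Eq.~(\ref{master}) is strictly positive. If $\Omega>4/3$, then $Q<0$ on an open interval around $\epsilon=2$. Apart from $\epsilon=2$ itself, the law then fails on that interval at $T_{\rm m}=T_{\rm h}$. This proves the first result.

\medskip
\emph{At a given $H$, the inequality $\dot S_{\rm tot}>0$ holds for all $\omega_0\ge-1$ and all $T_{\rm m}\ge T_{\rm h}$ if and only if}
\begin{equation}
\Omega\le\frac43 .
\label{criterion}
\end{equation}
\emph{This condition is already necessary if one asks only for $T_{\rm m}=T_{\rm h}$ and the reheating range $0\le\omega_0\le1$, $\omega_0\ne1/3$.}
\medskip

Spatial curvature $k$ does not change this conclusion. With $R_{\rm h}^{-2}=H^2+k/a^2$ replacing $H^2$ in $S$ and $\Omega$, and with $\epsilon=d\ln R_{\rm h}/d\ln a$, the term $fQ/2G$ is only multiplied by $HR_{\rm h}>0$.

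For a constraint that does not depend on the expansion history, we impose Eq.~(\ref{criterion}) at all $H>H_\Lambda$. By Eq.~(\ref{rho}) this means $D\ge0$ on $(0,S_\Lambda)$, where
\begin{equation}
D(S)=\frac{4f(S)}{3S}-\int_S^{S_\Lambda}\frac{f(y)}{y^2}\,dy,\qquad \frac{dD}{dS}=\frac{1}{3S^2}\left(4S\frac{df}{dS}-f\right).
\end{equation}
Two cases cover the entropies of interest.
\begin{itemize}
\item[(a)] Suppose $4S\,df/dS\le f$ on $(0,S_\Lambda)$. Then $f(yS)\le y^{1/4}f(S)$ in Eq.~(\ref{Omega}), and $\Omega\le\int_1^\infty y^{-7/4}dy=4/3$. The law holds. This includes every concave entropy.
\item[(b)] Suppose $4S\,df/dS-f$ changes sign once, from negative to positive, at $S_1$. If $S_\Lambda\le S_1$, case (a) applies. Otherwise $D$ has its minimum at $S_1$. So the law holds if and only if
\begin{equation}
S_\Lambda\le S_*,\qquad\text{where}\qquad\int_{S_1}^{S_*}\frac{f(y)}{y^2}\,dy=\frac{4f(S_1)}{3S_1}.
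\label{Sstar}
\end{equation}
The root $S_*$ is finite because $f(y)>f(S_1)(y/S_1)^{1/4}$ for $y>S_1$.
\end{itemize}

\subsection*{\underline{Tsallis entropy}}

For $S_{\rm h}=S^\delta$ with $\delta>0$, we have $\Omega=\int_1^{H^2/H_\Lambda^2}y^{\delta-3}dy$. Case (a) applies for $\delta\le5/4$, while for larger $\delta$ the integral exceeds $4/3$ at large $H/H_\Lambda$. The exact range is therefore $0<\delta\le5/4$. This confirms the bound of \cite{OPS}, adds its endpoint, and extends it to the dark energy era. If only rates $H\le H_{\rm I}$ are admitted, with $H_{\rm I}\gg H_\Lambda$ the inflationary scale, the upper limit moves by just $\frac34(H_\Lambda/H_{\rm I})^{3/2}$ at leading order.

\subsection*{\underline{R\'enyi entropy}}

For $S_{\rm h}=\alpha^{-1}\ln(1+\alpha S)$ we have $f=1/(1+\alpha S)$. Every $\alpha\ge0$ falls under case (a).

For $\alpha<0$, put $z=|\alpha|S<1$. Then $4S\,df/dS-f=(5z-1)/(1-z)^2$, so case (b) applies with $z_1=1/5$. Equation (\ref{Sstar}) becomes
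\begin{equation}
\ln\frac{z_*}{1-z_*}-\frac1{z_*}=\frac{10}{3}-\ln4,\qquad z_*\simeq0.952 .
\end{equation}
The exact range is $\alpha\ge-z_*GH_\Lambda^2/\pi$.

\subsection*{\underline{Kaniadakis entropy}}

For $S_{\rm h}=\sinh(KS)/K$, put $z=|K|S$, so that $f=\cosh z$. The integral in Eq.~(\ref{rho}) diverges at large $S_\Lambda$, so $K\neq0$ requires $H_\Lambda>0$. Case (b) applies with $z_1\tanh z_1=1/4$, that is $z_1\simeq0.522$. Equation (\ref{Sstar}) becomes
\begin{equation}
{\rm shi}\,z_*-\frac{\cosh z_*}{z_*}={\rm shi}\,z_1+\frac{\cosh z_1}{3z_1},\qquad z_*\simeq2.66,
\end{equation}
where ${\rm shi}\,z=\int_0^z dy\,\sinh y/y$. The exact range is $|K|\le z_*GH_\Lambda^2/\pi$. The bound $|K|\lesssim1.4\,GH_{\rm I}^2/\pi$ of \cite{OPS} expresses $\rho>0$ during inflation, for the integration constant with $|K|S_\Lambda\simeq1.4$.

Most of the improvement survives if Eq.~(\ref{criterion}) is imposed at just one instant of reheating. Let $H_0\ge H_\Lambda$ be the present Hubble rate, and set $z_0=\pi|K|/(GH_0^2)$ and $x=H_0^2/H^2$. Cut the integral (\ref{Omega}) off at $y=1/x$ and use $y^{-2}\ge x^2$. This gives
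\begin{equation}
\Omega\ge\frac{x}{z_0}\,\frac{\sinh z_0-\sinh xz_0}{\cosh xz_0}\ge\frac{x}{z_0}\sinh\left[(1-x)z_0\right].
\end{equation}
Any sub-Planckian reheating scale has $10^{-122}<x<10^{-2}$. For $z_0\ge300$ the right side then exceeds $10^4$. Hence $|K|<300\,GH_0^2/\pi\sim10^{-120}$, whereas the earlier bound is $4\times10^{-7}$ for $H_{\rm I}=10^{-3}/\sqrt G$.

\subsection*{\underline{4-parameter generalized entropy}}

Finally, take \cite{NOP}
\begin{equation}
S_{\rm h}=\frac1\gamma\left[\left(1+\frac{\alpha_+}{\beta}S\right)^{\beta}-\left(1+\frac{\alpha_-}{\beta}S\right)^{-\beta}\right],\qquad \alpha_\pm,\ \beta,\ \gamma>0 .
\end{equation}
Set $z=\alpha_+S/\beta$, $\xi=\alpha_-/\alpha_+$, $w=\xi z$ and $m=4\beta+5$. Then $4S\,df/dS-f=(\alpha_+/\gamma)(X-Y)$, where
\begin{equation}
X=(1+z)^{\beta-2}\left[(4\beta-5)z-1\right],\qquad Y=\xi\,(1+w)^{-\beta-2}(1+mw)>0 .
\end{equation}
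For $\beta\le5/4$ we have $X<0$, so case (a) applies for all $\alpha_\pm$.

For $\beta>5/4$, the function $X$ is positive exactly when $z>1/(4\beta-5)$. In that region,
\begin{align}
\frac{d\ln X}{d\ln z}&=\frac{(\beta-2)z}{1+z}+\frac{(4\beta-5)z}{(4\beta-5)z-1}>\min(1,\beta-1)>\frac14,\\
\frac{d\ln Y}{d\ln z}&=\frac14-\frac{(1-mw)^2+4w}{4(1+w)(1+mw)}<\frac14 .
\end{align}
So $X/Y$ increases strictly from $0$ to $\infty$, and case (b) applies. The law holds if and only if $\alpha_+/\beta\le z_*GH_\Lambda^2/\pi$, where $z_*(\beta,\xi)$ is the root of Eq.~(\ref{Sstar}) in the variable $z$. No expansion in the parameters is involved.

\medskip
The exact ranges compare with those of \cite{OPS} as follows.
\begin{itemize}
\item Tsallis: $0<\delta\le5/4$, in place of $0<\delta<5/4$.
\item R\'enyi: $\alpha\ge-0.952\,GH_\Lambda^2/\pi$, in place of $\alpha>GH_{\rm f}^2/\pi$, with $H_{\rm f}$ the rate at the end of inflation. The Bekenstein-Hawking limit is now included.
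\item Kaniadakis: $|K|\le2.66\,GH_\Lambda^2/\pi$, in place of $|K|\lesssim1.4\,GH_{\rm I}^2/\pi$.
\item 4-parameter: $\beta\le5/4$ with any $\alpha_\pm$, or $\beta>5/4$ with $\alpha_+/\beta\le z_*GH_\Lambda^2/\pi$. This replaces $\beta<5/4$ with $\alpha_\pm/\beta>GH_{\rm I}^2/\pi$.
\end{itemize}

The criterion also shows where these constraints come from. A violation requires $\epsilon>1$ and $\dot S_{\rm m}<0$, and hence $p<0$ by Eq.~(\ref{open}). With $\mu n=\rho$, the Euler relation reads $T_{\rm m}s=p$. Every violation therefore involves matter to which the prescription assigns a negative entropy density. It is natural to ask what remains when the entropy of matter is non-negative.

\section{Change of total entropy without a temperature prescription}\label{sec:quantum}

Let the universe contain the fluids and the conformal fields of Sec.~\ref{sec:matter}, so that $\rho=\rho_{\rm f}+\rho_{\rm q}$ and $S_{\rm tot}=S_{\rm h}+S_{\rm f}+S_{\rm q}$. Equations (\ref{Sh}) and (\ref{B}) give
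\begin{equation}
\dot S_{\rm h}=\frac{8\pi^2}{H^3}(\rho_{\rm f}+p_{\rm f})+\frac{5B'}{a},\qquad \frac{B'}{a}=\frac{32\pi^2\rho_{\rm q}}{15H^3}.
\label{five}
\end{equation}
The function $f$ does not appear here, which is why the result will hold for every horizon entropy.

Along the horizon $dr/d\eta=\epsilon-1$. The tips of its diamond therefore move as $dv/d\eta=\epsilon$ and $du/d\eta=2-\epsilon$. Since $r=(v-u)/2$,
\begin{equation}
\frac{dS_{\rm q}}{d\eta}=\frac\epsilon2\,S_{\rm q}'\big|_u+\left(\frac\epsilon2-1\right)S_{\rm q}'\big|_v .
\label{chain}
\end{equation}
Smoothness of $S_{\rm q}$ is not required for what follows. The bounds (\ref{twosided}) make it locally Lipschitz in $u$ and $v$, and they apply to each of the two null steps that make up a short step along the horizon. The resulting inequality holds at almost every time and can be integrated.

In the first term of Eq.~(\ref{chain}) we use the lower bound in (\ref{twosided}). In the second we use the upper bound if $\epsilon\le2$, and the lower bound if $\epsilon\ge2$. Adding Eqs.~(\ref{fluid}) and (\ref{five}), we find
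\begin{equation}
\dot S_{\rm tot}\ge\frac{4\pi}{H^2}\left[\frac{2\pi}{H}(\rho_{\rm f}+p_{\rm f})-(1-\epsilon)s\right]+\frac{32\pi^2\rho_{\rm q}}{15H^3}\,\Gamma,
\label{main}
\end{equation}
where
\begin{equation}
\Gamma=\begin{cases}4+\frac\epsilon2\left(1-b\sqrt\theta\right),&0\le\epsilon\le2,\\[3pt] 5-b\sqrt\theta\,(\epsilon-1),&\epsilon\ge2 .\end{cases}
\end{equation}
Because $\theta\le1$, we have $\Gamma\ge5-b>2.9$ for $\epsilon\le2$. Moreover $\Gamma>0$ for all $\epsilon<1+5/b\simeq3.437$, which includes $\omega_0\le1.29$. For photons, Eq.~(\ref{photon}) sets $b=0$, and $\Gamma\ge4$ for all $\epsilon\ge0$. This proves the second result.

\medskip
\emph{Let $S_{\rm h}$ be any function of the area with $f>0$. Let the fluids obey the null energy condition and, whenever the expansion accelerates, the bound}
\begin{equation}
(1-\epsilon)\,s\le\frac{2\pi}{H}(\rho_{\rm f}+p_{\rm f}).
\label{fluidbound}
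\end{equation}
\emph{Then $S_{\rm tot}$ increases for conformal fields in any admissible state, provided $\omega_0\le1.29$. For a photon gas of any temperature it increases for every $\omega_0\ge-1$, with no admissibility assumption.}
\medskip

The fluid term in Eq.~(\ref{main}) is the classical entropy balance, known in related forms from \cite{Brustein,DDL,Cruz}. The quantum term is the new ingredient. The fluid term is additive over components, so the hypotheses are easy to check in each era.

\begin{enumerate}
\item \underline{During inflation}: a canonical inflaton has $s=0$ and $\rho+p\ge0$, so it satisfies Eq.~(\ref{fluidbound}). So does a thermal bath with $\mu=0$ and $T\ge H/2\pi$. Colder conformal radiation is covered by the quantum term.

For a stationary state, such as a thermal state of any conformal theory, accelerating eras need only fact (A) and the finiteness of $\Sigma$. Indeed $\Sigma$ then depends on $r$ alone, and $r$ does not increase. Hence $dS_{\rm q}/d\eta\ge(\epsilon-1)B'$, which gives $\Gamma=4+\epsilon$.

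\item \underline{During reheating, radiation and matter domination}: for $\epsilon\ge1$ the bracket in Eq.~(\ref{main}) is non-negative for any $s\ge0$. The inflaton and its decay products belong to the fluid sector, where energy exchange is allowed. Decoupled conformal fields have $\Gamma\ge5-2b>0.89$ over the whole range $0\le\omega_0\le1$. The point $T_{\rm h}=0$ needs no separate treatment.

\item \underline{During the dark energy era}: a cosmological constant contributes nothing to the bracket, and a quintessence field behaves like the inflaton. A relic of mass $M$ and entropy per particle $\bar s$ has $\rho+p\ge Mn$. It satisfies Eq.~(\ref{fluidbound}) once $M\ge\bar sH/2\pi$, which is true by a wide margin for baryons and massive neutrinos.

The barotropic quintessence fluid of \cite{Cruz} has $s=(\rho+p)/T$ with $T\propto a^{-3\omega}$ and $\omega<0$. Its temperature grows without bound while $H$ does not grow. It therefore satisfies Eq.~(\ref{fluidbound}) at late times for every $f>0$, including the Kaniadakis entropy.
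\end{enumerate}

The quantum entropy is essential in the far future. Consider thermal photons in a universe with $H_\Lambda>0$ and no other matter. Treated as a fluid, they give
\begin{equation}
\dot S_{\rm tot}=\frac{4\pi s}{H^2}\left(\frac{2\pi T}{H}-1+\epsilon\right).
\end{equation}
As $T\to0$, $H\to H_\Lambda$ and $\epsilon\to0$, this becomes negative for every horizon entropy. The failure occurs when the thermal wavelength exceeds the horizon size; compare the discussion of the event horizon in \cite{DDL}. With the von Neumann entropy, Eqs.~(\ref{five}) and (\ref{main}) give instead
\begin{equation}
\dot S_{\rm tot}\ge\frac45\,\dot S_{\rm h}>0
\end{equation}
at all times and all temperatures.

\section{Conclusion}\label{sec:conclusion}

We have studied the second law on the apparent horizon for an arbitrary increasing horizon entropy, from inflation to the dark energy era. In the open-system prescription of \cite{OPS}, it holds for all equations of state exactly when $8\pi G\rho\le4H^2\,dS_{\rm h}/dS$. This fixes the optimal ranges of the Tsallis, R\'enyi, Kaniadakis and 4-parameter entropies. Outside those ranges, the violations involve matter with a negative assigned entropy density.

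When each component carries its own non-negative entropy, the second law instead follows from Eq.~(\ref{main}), and it places no restriction on the entropic parameters beyond $dS_{\rm h}/dS>0$. For conformal fields this rests on the monotonicity and convexity of relative entropy. No equilibrium with the horizon is needed.

The second result has limits. We proved the required entropy bounds outright for photons. For fermions and interacting conformal fields, admissibility is a hypothesis, except for stationary states in accelerating eras. Massive fields and energy exchange were treated only in the fluid description, and phantom matter was excluded. Proving $S_{\rm q}\ge0$ for a thermal fermion gas, and extending the quantum argument to massive fields, remain open.

\begin{thebibliography}{99}

\bibitem{BH} J.~D.~Bekenstein, Phys. Rev. D \textbf{7} (1973) 2333; S.~W.~Hawking, Commun. Math. Phys. \textbf{43} (1975) 199.

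\bibitem{entropies} C.~Tsallis, J. Statist. Phys. \textbf{52} (1988) 479; A.~R\'enyi, in \emph{Proceedings of the Fourth Berkeley Symposium on Mathematical Statistics and Probability}, Vol.~1 (1961) 547; J.~D.~Barrow, Phys. Lett. B \textbf{808} (2020) 135643; G.~Kaniadakis, Phys. Rev. E \textbf{72} (2005) 036108.

\bibitem{NOP} S.~Nojiri, S.~D.~Odintsov and T.~Paul, Phys. Lett. B \textbf{831} (2022) 137189.

\bibitem{Cai} R.~G.~Cai and S.~P.~Kim, JHEP \textbf{02} (2005) 050; M.~Akbar and R.~G.~Cai, Phys. Rev. D \textbf{75} (2007) 084003.

\bibitem{OPS} S.~D.~Odintsov, T.~Paul and S.~SenGupta, ``Second law of horizon thermodynamics during cosmic evolution,'' arXiv:2404.05312.

\bibitem{applications} S.~Nojiri, S.~D.~Odintsov and T.~Paul, arXiv:2409.01090; M.~Cruz, D.~da Silva, S.~Gonz\'alez, S.~Lepe, J.~Saavedra and M.~Gonzalez-Espinoza, arXiv:2604.17682.

\bibitem{OPS2} S.~D.~Odintsov, T.~Paul and S.~SenGupta, ``Natural validation of the second law of thermodynamics in cosmology,'' arXiv:2409.05009.

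\bibitem{Cruz} M.~H.~Cruz, M.~Cruz, J.~Saavedra and E.~N.~Saridakis, ``The generalized second law as a thermodynamic selection criterion for dynamical dark energy,'' arXiv:2608.10495.

\bibitem{Wall} A.~C.~Wall, Phys. Rev. D \textbf{85} (2012) 104049.

\bibitem{Wall2} A.~C.~Wall, Phys. Rev. D \textbf{85} (2012) 024015.

\bibitem{QFC} R.~Bousso, Z.~Fisher, S.~Leichenauer and A.~C.~Wall, Phys. Rev. D \textbf{93} (2016) 064044.

\bibitem{HWZ} S.~Hollands, R.~M.~Wald and V.~G.~Zhang, Phys. Rev. D \textbf{110} (2024) 024070.

\bibitem{BE} R.~Bousso and N.~Engelhardt, ``Generalized second law for cosmology,'' arXiv:1510.02099.

\bibitem{Gong} J.-O.~Gong, T.~Kim, J.~Lee and C.~S.~Shin, ``Quantum Clausius relation beyond de Sitter equilibrium,'' arXiv:2609.25206.

\bibitem{CCH} R.~G.~Cai, L.~M.~Cao and Y.~P.~Hu, JHEP \textbf{08} (2008) 090.

\bibitem{modular} P.~D.~Hislop and R.~Longo, Commun. Math. Phys. \textbf{84} (1982) 71; R.~Brunetti, D.~Guido and R.~Longo, Commun. Math. Phys. \textbf{156} (1993) 201; H.~Casini, M.~Huerta and R.~C.~Myers, JHEP \textbf{05} (2011) 036.

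\bibitem{Casini} H.~Casini, Class. Quant. Grav. \textbf{25} (2008) 205021.

\bibitem{OP} M.~Ohya and D.~Petz, \emph{Quantum Entropy and Its Use} (Springer, 1993), Ch.~5.

\bibitem{CF} F.~Ceyhan and T.~Faulkner, Commun. Math. Phys. \textbf{377} (2020) 999, arXiv:1812.04683.

\bibitem{HL} S.~Hollands and R.~Longo, ``A new proof of the QNEC,'' arXiv:2503.04651; T.~Faulkner, ``Proof of the QNEC, without assumptions and under a weight,'' arXiv:2611.11920.

\bibitem{CTT} H.~Casini, E.~Test\'e and G.~Torroba, J. Phys. A \textbf{50} (2017) 364001.

\bibitem{BCHM} D.~D.~Blanco, H.~Casini, L.~Y.~Hung and R.~C.~Myers, JHEP \textbf{08} (2013) 060.

\bibitem{coherent} T.~M.~Fiola, J.~Preskill, A.~Strominger and S.~P.~Trivedi, arXiv:hep-th/9403137; E.~Benedict and S.-Y.~Pi, arXiv:hep-th/9505121.

\bibitem{BO} N.~Bao and H.~Ooguri, arXiv:1705.07943.

\bibitem{Brustein} R.~Brustein, Phys. Rev. Lett. \textbf{84} (2000) 2072.

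\bibitem{DDL} T.~M.~Davis, P.~C.~W.~Davies and C.~H.~Lineweaver, Class. Quant. Grav. \textbf{20} (2003) 2753.

\end{thebibliography}
\end{document}
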